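\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, enumitem, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{assum}[thm]{Assumption}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand\Cref[1]{{Corollary~\ref{#1}}}
\newcommand\Lref[1]{{Lemma~\ref{#1}}}
\newcommand\Pref[1]{{Proposition~\ref{#1}}}
\newcommand\Tref[1]{{Theorem~\ref{#1}}}
\newcommand\Sref[1]{{Section~\ref{#1}}}
\newcommand\Zfact[1]{{Lemma~\ref{lem:Z}(#1)}}

\renewcommand{\Pr}{\operatorname{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title[The Law of Iterated Logarithm for All Speed Functions]{The Law of Iterated Logarithm on Lamplighter Diagonal Products for All Speed Functions}
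\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Amir and Blachar proved a Law of Iterated Logarithm on the diagonal products of Brieussel and Zheng, for the switch-walk-switch measure, for lamp groups of linear speed, and for speed functions which stay away from the diffusive regime. We remove all three restrictions. For every symmetric, finitely supported, generating random walk $W_n$ on these groups, with speed $f(n)=\E|W_n|$, both
$$\limsup\frac{|W_n|}{\log\log n\,f(n/\log\log n)}\quad\textrm{and}\quad\liminf\frac{|W_n|\log\log n}{f(n\log\log n)}$$
are positive and finite constants. We deduce this from an almost sure formula which gives $|W_n|$ at all large times, up to constants, in terms of $f$ and the local times of the projection to $\Z$. The results also hold on $H\wr\Z$ for every nontrivial finitely generated group~$H$.
\end{abstract}

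\maketitle

\section{Introduction}

In this paper, a random walk $W_n$ on a finitely generated group has a symmetric, finitely supported step distribution whose support generates the group. We study how far the word length $|W_n|$ strays from its mean along a single trajectory. We write $\simeq$ for equality up to multiplicative constants.

\subsection{The expected distance}
The function $\E|W_n|$ is called the \textbf{speed} of the walk. On an infinite group its order is at most $n$ and, by Lee and Peres \cite{LP}, at least $\sqrt n$. Intermediate speeds were found by Erschler \cite{Er} and by Amir and Vir\'ag \cite{AV}. Call a continuous function $f\colon[1,\infty)\to[1,\infty)$ \textbf{admissible} if $f(1)=1$ and both $f(x)/\sqrt x$ and $x/f(x)$ are non-decreasing. Brieussel and Zheng \cite[Theorem~1.1]{BZ} realized every admissible $f$, up to constants, as the speed of the switch-walk-switch walk on a diagonal product of lamplighter groups whose lamp groups are expanders. With dihedral lamp groups, their construction gives $3$-step solvable groups with speeds between $\sqrt n$ and $n^{3/4}$.

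\subsection{The Law of Iterated Logarithm}
Laws of Iterated Logarithm were proved for groups of polynomial growth by Hebisch and Saloff-Coste \cite{HSC}, and for classes of solvable groups by Revelle \cite{Re}, Thompson \cite{Th}, and Brieussel, Tessera and Zheng \cite{BTZ}. Revelle also treated wreath products $H\wr\Z$, assuming that the walk on $H$ has a tight degree of escape. This requires a power law speed together with tail estimates. The closest result to ours is due to Amir and Blachar, and we quote it from the 2022 arXiv version of their paper.

\begin{thm}[\cite{AB}]\label{thm:AB}
Let $f$ be admissible, and let $W_n$ be the switch-walk-switch walk on the diagonal product with expander lamp groups which realizes $f$.
\begin{enumerate}
\item If $\frac{f(x)}{\sqrt x\log\log\log x}$ is non-decreasing, then almost surely
$$0<\limsup_{n\to\infty}\frac{|W_n|}{\log\log n\,f(n/\log\log n)}<\infty.$$
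\item If $\frac{f(x)}{\sqrt x(\log\log x)^{1+\eps}}$ is non-decreasing for some $\eps>0$, then almost surely
$$0<\liminf_{n\to\infty}\frac{|W_n|\log\log n}{f(n\log\log n)}<\infty.$$
\end{enumerate}
\end{thm}

The hypotheses exclude speeds which are close to diffusive, and also speeds which are diffusive along an unbounded sequence of time intervals. For such speeds, \cite{AB} gives $\limsup$ bounds which may differ by a factor $\log\log\log n$. It also gives a $\liminf$ normalization in terms of the parameters of the group, and points out that this need not agree with the expression in (2).

\subsection{Main results}
Let $G$ be one of the following:
\begin{itemize}
\item a lamplighter diagonal product satisfying Assumption~\ref{assum} below, which is weaker than the standing assumption of \cite{AB} and requires nothing of the speed in the lamp groups;
\item a wreath product $H\wr\Z$, where $H$ is any nontrivial finitely generated group.
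\end{itemize}

\begin{thm}\label{thm:main}
Let $W_n$ be any random walk on $G$, and let $f(x)=\E|W_{\floor x}|$. There are constants $c_+,c_-\in(0,\infty)$ such that almost surely
$$\limsup_{n\to\infty}\frac{|W_n|}{\log\log n\,f(n/\log\log n)}=c_+,\qquad
\liminf_{n\to\infty}\frac{|W_n|\log\log n}{f(n\log\log n)}=c_-.$$
In particular, both conclusions of \Tref{thm:AB} hold for every admissible function.
\end{thm}

This includes the dihedral diagonal products, and it gives Revelle's law for wreath products with no hypothesis on the lamp group. We obtain it from a description of the whole trajectory of $|W_n|$. Let $S_n$ be the projection of $W_n$ to $\Z$, and let $L(x,n)=|\set{0\le t\le n: S_t=x}|$ be its local time.

\begin{thm}\label{thm:formula}
In the setting of \Tref{thm:main}, there is a deterministic constant $C$ such that almost surely, for all large enough $n$,
$$\frac1C\sum_{x:\,L(x,n)>0}\frac{f(L(x,n)^2)}{L(x,n)}\le|W_n|\le C\sum_{x:\,L(x,n)>0}\frac{f(L(x,n)^2)}{L(x,n)}.$$
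\end{thm}

\begin{exmpl}
If $f(n)\simeq n^\beta$, then eventually $|W_n|\simeq\sum_xL(x,n)^{2\beta-1}$, where the sum is over the visited sites. If $f(n)\simeq\sqrt n(\log\log n)^\gamma$, the two normalizations are $\sqrt n(\log\log n)^{\gamma\pm1/2}$ for every $\gamma\ge0$; part (2) of \Tref{thm:AB} requires $\gamma>1$.
\end{exmpl}

\begin{rem}
We do not compute $c_\pm$. The letters $c,C$ denote positive constants which depend only on the group and the walk, and may change from line to line. Intervals are intervals of integers.
\end{rem}

\section{Diagonal products and their metric}\label{sec:groups}

\subsection{The groups}
We recall the construction of \cite{BZ}. Let $A,B$ be finite groups, not both trivial, and let $0=k_0<k_1<\cdots$ be a finite or infinite sequence of integers. For each $s$, let $\Gamma_s$ be a group generated by a copy of $A$ and a copy of $B$, and let $l_s\le\infty$ be its diameter with respect to $A\cup B$. The \textbf{diagonal product} is the subgroup of $\prod_s\Gamma_s\wr\Z$ generated by the shift $\tau=(e,1)_s$ and by the set $\Sigma$ of elements
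$$\alpha_a=(a\delta_0,0)_s\quad(a\in A),\qquad\beta_b=(b\delta_{k_s},0)_s\quad(b\in B).$$
We refer to the factor with index $s$ as \textbf{layer} $s$.

\begin{assum}\label{assum}~
\begin{enumerate}
\item $\Gamma_0=A\times B$, and each $\Gamma_s$ has a homomorphism onto $A\times B$ which is the identity on $A$ and on $B$.
\item $\sup_j\left|\set{s:2^j\le l_s<2^{j+1}}\right|<\infty$.
\end{enumerate}
\end{assum}

Part (1) belongs to the construction in \cite{BZ}. Part (2) holds when $l_s$ grows at least geometrically, as it does in \cite{AB} and in the groups of \cite{BZ} which realize admissible functions. It allows any number of infinite lamp groups. We do not know whether it can be omitted.

We regard $H\wr\Z$ as a group with a single layer, where $k_0=0$ and $\Gamma_0=H$. In this case $\Sigma$ is a finite symmetric generating set of the copy of $H$ at $0$, containing $e$, and $l_0$ is the corresponding diameter. In both cases we put
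$$l(r)=\max\set{l_s:k_s\le r}.$$
Since word metrics are equivalent, we may work with the generating set $\Sigma\cup\set{\tau^{\pm1}}$.

\subsection{Restriction to an interval}
Let $K$ be the kernel of $G\to\Z$. Each element of $G$ is uniquely of the form $g\tau^x$ with $g\in K$. We call $g$ a \textbf{configuration}, and write $g(s,x)\in\Gamma_s$ for its lamp at $x$ in layer $s$. A \textbf{letter at $x$} is an element of $\tau^x\Sigma\tau^{-x}$; in particular, $e$ is a letter at every position. For $E\subseteq\Z$, let $K_E$ be the group generated by the letters at points of $E$.

Write $g$ as a product of letters, delete those outside $E$, and call the result $\pi_Eg$. In a diagonal product, the lamp $(s,x)$ is changed only by $A$-letters at $x$ and by $B$-letters at $x-k_s$. Hence $(\pi_Eg)(s,x)$ equals $g(s,x)$, its image in $A$, its image in $B$, or $e$, according to whether $E$ contains both of $x$ and $x-k_s$, only the first, only the second, or neither. Thus $\pi_E\colon K\to K_E$ is a well defined homomorphism. In $H\wr\Z$ it is simply the restriction to $E$.

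Let $\|g\|$ be the least $m$ such that $g$ is a product of $m$ letters at positions $x_1,\dots,x_m$ with $|x_{i+1}-x_i|\le1$. Deleting the letters outside an interval preserves this condition. Therefore
\begin{equation}\label{eq:super}
\sum_i\|\pi_{J_i}g\|\le\|g\|\quad\textrm{for disjoint intervals }J_i,
\end{equation}
and for an interval $I$, each element of $K_I$ has a shortest expression inside $I$. It follows that
\begin{equation}\label{eq:word}
\|g\|\le|g\tau^x|\le2\|g\|+2|I|\quad\textrm{if }g\in K_I\textrm{ and }0,x\in I.
\end{equation}
We measure the part of $g$ which lies in $I$ by
$$|g|_I=\|\pi_Ig\|+|I|\cdot1_{\set{\pi_Ig\ne e}}.$$
By a \textbf{seminorm} on a group we mean a nonnegative subadditive function which vanishes at $e$ and is invariant under inversion.

\begin{lem}\label{lem:metric}~
\begin{enumerate}
\item $|\cdot|_I$ is a seminorm on $K$, and $|g|_J\le|\pi_Jg|_I\le|g|_I$ for intervals $J\subseteq I$.
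\item If $J_i$ are disjoint intervals of length $r$, then $\sum_i|g|_{J_i}\le2\|g\|+2r$. If they all lie in $I$, then $\sum_i|g|_{J_i}\le2|g|_I$.
\item For each $s$, $|g|_I\ge\sum_{x:\,x,x-k_s\in I}|g(s,x)|_{\Gamma_s}$.
\end{enumerate}
\end{lem}
\begin{proof}
Two expressions inside $I$ can be joined by at most $|I|$ trivial letters. Together with \eqref{eq:super}, this gives (1). A shortest expression for $g$ meets at most $\|g\|/r+2$ of the $J_i$, so \eqref{eq:super} gives the first part of (2). Applying it to $\pi_Ig$ gives the second. For (3), a letter changes at most one lamp of layer $s$, by one generator.
\end{proof}

\subsection{Two upper bounds}
Brieussel and Zheng bound the word length by a sum over layers. The next lemma uses a sum over intervals instead, and treats all layers together.

\begin{lem}\label{lem:glue}
Let $I_j=z+[jr,(j+2)r)$ for $j\in\Z$. Suppose that $g=\gamma_1\cdots\gamma_q$ with $\gamma_i\in K_{J_i}$, where the $J_i$ are intervals of length at most $r$ and $J_i\cap J_{i+1}\ne\emptyset$. Then
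$$\|g\|\le2\sum_j|g|_{I_j}+Cqr.$$
\end{lem}
\begin{proof}
Consider a diagonal product. Put $\tilde\gamma_i=\prod_{x\in J_i}\pi_{\set x}\gamma_i$, in increasing order of $x$, and $\tilde g=\tilde\gamma_1\cdots\tilde\gamma_q$. Since $\alpha_a$ and $\beta_b$ commute, each $\pi_{\set x}\gamma_i$ is a product of two letters, so $\|\tilde g\|\le Cqr$. If $k_s=0$ or $k_s\ge r$, each lamp of layer $s$ is affected by at most one position in $J_i$, so $\tilde\gamma_i$ and $\gamma_i$ agree in layer $s$. Hence $h=\tilde g^{-1}g$ is trivial in these layers.

As $h$ is trivial in layer $0$, all its lamps have trivial images in $A$ and $B$. Thus $\pi_E$ keeps the lamps $h(s,x)$ with $x,x-k_s\in E$ and erases the others. Consequently
$$h_j=\pi_{I_j}(h)\,\pi_{I_j\cap I_{j+1}}(h)^{-1}$$
consists exactly of the lamps of $h$ with $x-k_s\in I_j\setminus I_{j+1}$, and $h=\prod_jh_j$. In $H\wr\Z$ the same holds with $\tilde g=e$ and $h=g$.

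Now $h_j\in K_{I_j}$ and $\|h_j\|\le2|h|_{I_j}\le2|g|_{I_j}+2|\tilde g|_{I_j}$. Moreover, $h_j$ is trivial outside $O(q)$ consecutive values of $j$, and $\sum_j|\tilde g|_{I_j}\le Cqr$ by \Lref{lem:metric}(2). Joining shortest expressions for $\tilde g$ and for the $h_j$ takes $O(qr)$ further letters.
\end{proof}

\begin{lem}\label{lem:diam}
For every interval $I$ and $g\in K$, $|g|_I\le C|I|\,l(|I|)$.
\end{lem}
\begin{proof}
This is clear in $H\wr\Z$. In a diagonal product, we may assume that $g\in K_I$ and $l(|I|)<\infty$. We reduce $g$ to $e$ by multiplying it by letters in $I$. First clear layer $0$, using $2|I|$ letters. The remaining nontrivial lamps $(s,x)$ have $x,x-k_s\in I$ and lie in the kernel of $\Gamma_s\to A\times B$. List the layers with $0<k_s<|I|$ as $s_1,s_2,\dots$ in non-increasing order of $l_s$, and suppose that $s_1,\dots,s_{i-1}$ have been cleared.

Colour $I$ greedily with $2i-1$ colours, so that points differing by $k_{s_i}-k_{s_j}$, $j<i$, get different colours. Let $E$ be the set of points $x$ of one colour with $x-k_{s_i}\in I$. For $x\in E$, write the inverse of the lamp $(s_i,x)$ as $a_1(x)b_1(x)\cdots a_l(x)b_l(x)$, where $l=l_{s_i}$. Note that $a_1(x)\cdots a_l(x)=e$ and $b_1(x)\cdots b_l(x)=e$. Sweep across $I$ a total of $2l$ times, applying first $a_1(x)$ at each $x\in E$, then $b_1(x)$ at each $x-k_{s_i}$, and so on. This clears the lamps $(s_i,x)$, $x\in E$, and changes nothing else in layers $s_i$ and $0$. By the choice of colouring, no lamp in a layer $s_j$ with $j<i$ receives both $A$-letters and $B$-letters, so these layers are unchanged too.

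Doing this for all colours and layers takes at most $C|I|\sum_ii\,l_{s_i}$ letters. By Assumption~\ref{assum}(2), $l_{s_i}\le Ce^{-ci}l_{s_1}$, and the lemma follows.
\end{proof}

\section{Sketch of the proof}

Let $\varphi(\lambda)\simeq f(\lambda^2)/\lambda$. \Tref{thm:formula} says that a site with local time $\lambda$ contributes $\varphi(\lambda)$ to the distance. Unlike \cite{AB}, we do not look for a dominating layer. We divide the line into intervals instead, and compare the contribution of each interval with $f$ without computing either of them.

After some preliminaries in \Sref{sec:prelim}, we make this comparison in expectation in \Sref{sec:interval}. In \Sref{sec:grid} we show that the total contribution of a grid of intervals is concentrated, and in \Sref{sec:total} we average over grids to estimate $|W_n|$.

At time $\lambda^2$ the argument has a parameter $M$, and it fails with probability $O(1/M)$. It works if $\varphi(\lambda)$ exceeds a power of $M$, or if $\varphi$ is nearly constant within a power of $M$ of $\lambda$. In \Sref{sec:main} we choose $M$ at each dyadic scale so that the failure probabilities are summable. This is possible for every speed function, because a slowly growing $\varphi$ has few scales at which it doubles. The classical facts which we need about $S_t$ are collected in Appendix~\ref{app}.

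\section{Preliminaries on the random walk}\label{sec:prelim}

Write $W_t=g_t\tau^{S_t}$, and let $D$ be the largest word length of a step. A step taken from $x$ multiplies $g_t$ by an element $\gamma\in K_{[x-D,x+D]}$ with $\|\gamma\|\le D$. By a \textbf{path} we mean a starting point in $\Z$ together with a finite sequence of steps. Its configuration is the product of the corresponding elements $\gamma$. By symmetry, reversing a path preserves its probability and inverts its configuration. Under $\Pr_x$ the walk starts at $\tau^x$. Let $\theta_y=\min\set{t\ge0:S_t=y}$, let $R_t$ be the smallest interval containing $S_0,\dots,S_t$, and let $L(t)=\max_xL(x,t)$.

For $r\ge6D$, cut the trajectory each time $S$ has moved by at least $r/4$ since the previous cut, and let $Q_r(t)$ be the number of segments begun by time $t$. \Lref{lem:glue} applies to these segments. With \eqref{eq:word} and \Zfact{e} it gives, for every choice of $z$,
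\begin{equation}\label{eq:glue}
|W_t|\le C\sum_j|g_t|_{I_j}+CrQ_r(t),\qquad\E Q_r(t)\le1+\frac{Ct}{r^2}.
\end{equation}

The next lemma combines Ottaviani's inequality with a reversibility argument in the spirit of \cite[Lemma 4.1]{LP}.

\begin{lem}\label{lem:max}
Let $Z_i$ be the product of $i$ i.i.d.\ symmetric elements of a group with a seminorm $|\cdot|$, and let $h$ be an independent random element. For all $a\ge0$ and $j\ge1$,
$$\Pr\Big(\max_{i\le j}|Z_i|>6a\Big)\le4\Pr(|hZ_j|>a)+2\Pr(|Z_1|>a).$$
\end{lem}
\begin{proof}
Let $i\le j$, and obtain $Z_j'$ by resampling the last $i$ steps of $Z_j$. Then $(hZ_j)^{-1}hZ'_j$ has the law of $Z_{2i}$, so $\Pr(|Z_{2i}|>2a)\le2\Pr(|hZ_j|>a)$. Hence for all $i\le j$,
$$\Pr(|Z_i|>3a)\le p:=2\Pr(|hZ_j|>a)+\Pr(|Z_1|>a).$$
If the maximum exceeds $6a$, then either $|Z_j|>3a$, or the increment from the first such time to time $j$ has seminorm greater than $3a$. Each has probability at most $p$.
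\end{proof}

For real $x,\lambda\ge1$, define
$$F(x)=\E\max_{t\le x}|W_t|,\qquad\varphi(\lambda)=F(\lambda^2)/\lambda.$$
Since $f(n)\ge\E|S_n|\ge c\sqrt n$, integrating \Lref{lem:max} shows that $F\simeq f$. Also, $F$ is non-decreasing, and subadditive on the integers. Thus
\begin{equation}\label{eq:phi}
c\le\varphi(\lambda)\le D\lambda,\qquad\frac{\varphi(\lambda)}{\lambda}\le C\frac{\varphi(\lambda')}{\lambda'}\quad\textrm{for }\lambda'\le\lambda.
\end{equation}

\begin{lem}\label{lem:trials}
Let $u\ge1$ be an integer, let $J\subseteq[y-u,y+u]$ be an interval, and let $\theta$ be the time of the $u$-th visit to $y$. Then
$$\sup_x\E_x\max_{t\le\theta}|g_t|_J\le C\sup_x\E_x\max_{t\le u^2}|g_t|_J.$$
\end{lem}
\begin{proof}
Wait until $S$ is within distance $D$ of $J$; meanwhile $\pi_Jg_t$ does not change. Then run the walk for $C_1u^2$ steps, and repeat. By \Zfact{a}, if $C_1$ is a large integer, each run makes $u$ visits to $y$ with conditional probability at least $\frac12$. So the expected number of runs needed is at most~$2$. The conditional expectation of the largest increment during a run is at most $C_1$ times the supremum on the right.
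\end{proof}

\section{Bounds on the distance in a single interval}\label{sec:interval}

\subsection{Loops}
For $\lambda\ge1$, let $T_\lambda$ be independent of the walk, with $\Pr(T_\lambda\ge t)=e^{-t/\lambda^2}$ for $t=0,1,\dots$. The \textbf{weight} of a path with $t$ steps is its probability multiplied by $e^{-t/\lambda^2}$. The \textbf{$\lambda$-loop} is the walk from $0$, stopped at the last visit of $S$ to $0$ in $[0,T_\lambda]$. It is a path from $0$ to $0$ chosen proportionally to its weight. Denote its configuration by $\Lambda_\lambda$, and put
$$\kappa(I,\lambda)=\frac{\E|\Lambda_\lambda|_I}{|I|},\qquad\psi(m,\lambda)=\kappa([0,m),\lambda).$$

We use two decompositions. First, cutting the loop at its visits to $0$ gives
\begin{equation}\label{eq:exc}
\Lambda_\lambda=Z_U.
\end{equation}
Here $Z$ has i.i.d.\ symmetric steps, namely the configurations of excursions from $0$ chosen proportionally to their weight, and $U$ is an independent geometric variable on $\set{0,1,\dots}$. By \Zfact{b}, $\E U\simeq\lambda$.

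Second, choose proportionally to its weight a path from $x$ to $x'$ which visits $y$, and cut it at its first and last visits to $y$. The three parts are independent, and the configuration is
\begin{equation}\label{eq:three}
h_x\,\Lambda^y\,h_{x'}^{-1}.
\end{equation}
Here $\Lambda^y$ has the law of $\tau^y\Lambda_\lambda\tau^{-y}$, and $h_x$ has the law of $g_{\theta_y}$ under $\Pr_x(\,\cdot\mid\theta_y\le T_\lambda)$; likewise for $h_{x'}$. The same decomposition shows that the $\lambda$-loop visits $y$ with probability $\Pr_0(\theta_y\le T_\lambda)^2$. By \Zfact{a}, this is at least $c$ when $|y|\le10\lambda$.

\begin{lem}\label{lem:mono}
If $\lambda'\le\lambda$, then $\kappa(I,\lambda')\le2\kappa(I,\lambda)$.
\end{lem}
\begin{proof}
Realize $T_{\lambda'}\le T_\lambda$ by marking the steps independently, with every $\lambda$-mark also a $\lambda'$-mark, and stopping just before the first mark of the respective kind. The marked excursions are i.i.d., so $\Lambda_\lambda=\Lambda_{\lambda'}h$ with $h$ independent of $\Lambda_{\lambda'}$. A geometric variable has the law of a sum of two i.i.d.\ negative binomial variables. By \eqref{eq:exc}, $\Lambda_{\lambda'}$ therefore has the law of $YY'$, with $Y,Y'$ i.i.d.\ and symmetric. If $Y''$ is a third copy, then
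$$(YY'h)(Y''Y'h)^{-1}=Y(Y'')^{-1}$$
has the law of $\Lambda_{\lambda'}$, while $YY'h$ and $Y''Y'h$ have the law of $\Lambda_\lambda$.
\end{proof}

\begin{lem}\label{lem:compare}
Let $1\le m\le\lambda$ be an integer.
\begin{enumerate}
\item $\E_x|g_{T_\lambda}|_J\le Cm(\psi(m,\lambda)+\varphi(m))$ for all $x$ and all intervals $J$ of length $m$.
\item $\psi(m,\lambda)\le C(\kappa(I,\lambda)+\varphi(m))$ for all intervals $I\subseteq[-10\lambda,10\lambda]$ with $|I|\ge m$.
\item $\varphi(\lambda)\le C(\psi(m,\lambda)+\varphi(m)+\lambda/m)$.
\item $\varphi(m)\le Cl(m)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $J=y+[0,m)$. By \Lref{lem:trials} with $u=m$, for all $x$,
\begin{equation}\label{eq:entry}
\E_x\max_{t\le\theta_y}|g_t|_J\le C(F(m^2)+m)\le Cm\varphi(m).
\end{equation}
Also $\E|h_x|_J\le Cm\varphi(m)$. Indeed, by the Markov property it suffices to consider $x$ within distance $D$ of $J$, and then the conditioning event $\set{\theta_y\le T_\lambda}$ has probability at least $c$.

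For (1), use \eqref{eq:entry} on $\set{\theta_y>T_\lambda}$. On the complement, condition on $S_{T_\lambda}$ and use \eqref{eq:three}.

If $J\subseteq I$, then \eqref{eq:three} with $x=x'=0$ gives
$$m\psi(m,\lambda)=\E|\Lambda^y|_J\le C\E|\Lambda_\lambda|_J+Cm\varphi(m).$$
Summing over $\floor{|I|/m}$ disjoint intervals $J$ and using \Lref{lem:metric}(2) proves (2).

If $m<12D$, then (3) and (4) follow from \eqref{eq:phi}. Otherwise apply \eqref{eq:glue} at time $T_\lambda$ with $r=\floor{m/2}$. The expected number of $I_j$ which the walk approaches within distance $D$ by that time is at most $C\lambda/m$. As $T_\lambda$ is memoryless,
$$\lambda\varphi(\lambda)\le C\E|W_{T_\lambda}|\le\frac{C\lambda}{m}\sup_x\E_x|g_{T_\lambda}|_{[0,m)}+\frac{C\lambda^2}{m}.$$
Now (1) gives (3). Taking $\lambda=m$ and using \Lref{lem:diam} gives (4).
\end{proof}

\subsection{A single lamp}
To remove the terms $\varphi(m)$ we need a crude escape estimate which is valid in every lamp group. Its proof uses the averaging argument of Coulhon and Saloff-Coste \cite{CSC}.

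\begin{lem}\label{lem:lamp}
If $I\subseteq[-10\lambda,10\lambda]$, $2k_s\le|I|$ and $k_s+1\le\lambda$, then
$$\kappa(I,\lambda)\ge c\min\set{l_s,\Big(\frac{\lambda}{k_s+1}\Big)^{1/3}}.$$
In particular, taking $s=0$, we have $\kappa(I,\lambda)\ge c$.
\end{lem}
\begin{proof}
Write $k=k_s$, and let $\nu$ be the law of the lamp $Z_1(s,0)$ in \eqref{eq:exc}. We claim that every generator of $\Gamma_s$ is a product of at most $C$ elements, each of $\nu$-measure at least $c/(k+1)$.

Each letter within bounded distance of $0$ is the configuration of a fixed path from $0$ to $0$, which consists of boundedly many excursions of weight at least $c$. This proves the claim for bounded $k$, and for the elements of $A$ in general. Suppose $k$ is large. The lamp $(s,0)$ receives elements of $A$ only at steps taken from $N_0=[-D,D]$, and elements of $B$ only at steps taken from $N_1=N_0-k$. Consider the excursions which visit $-k$, have at most $C_1k^2$ steps, and do not return to $N_1$ once they have passed from $N_1$ to $N_0$. By \Zfact{a,c}, for a large constant $C_1$ their probability is at least
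$$\frac ck-\frac{C}{\sqrt{C_1}\,k}-\frac{C}{k^2}\ge\frac{c}{2k}.$$
Since $k\le\lambda$, their total weight is at least $c/k$ as well. Such an excursion multiplies the lamp by some $a_1b_1\in AB$ up to its first visit to $-k$, and by some $b_2a_2\in BA$ afterwards. One choice of $a_1,b_1,b_2,a_2$ still carries weight at least $c/k$. At the first visit to $-k$, insert a fixed sequence of steps with product $\beta_b$. This operation is injective, produces an excursion, and changes the weight by a bounded factor. Letting $b$ vary, we see that every element of $a_1Ba_2$ has $\nu$-measure at least $c/k$. The claim follows.

Let $\rho\ge0$ be the largest integer with $2\rho+1\le l_s$ and $(k+1)(\rho+1)^3\le\lambda$. Let $\mathcal B$ be the ball of radius $3\rho+1$ in $\Gamma_s$. It contains two disjoint balls of radius $\rho$. Let $p_t$ be the distribution at time $t$ of the continuous time walk with jumps $\nu$, and put
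$$\mathcal D(p)=\tfrac12\sum_\gamma\nu(\gamma)\|p-p(\cdot\,\gamma)\|_2^2,$$
so that $\frac{d}{dt}\|p_t\|_2^2=-2\mathcal D(p_t)$. The average of $p_t(\cdot\,\gamma)$ over $\gamma\in\mathcal B$ has $\ell^2$-norm at most $|\mathcal B|^{-1/2}$. By the claim and the triangle inequality,
$$\|p_t\|_2\le|\mathcal B|^{-1/2}+C(\rho+1)\sqrt{(k+1)\mathcal D(p_t)}.$$
So $\|p_t\|_2$ decays exponentially, at rate at least $c(k+1)^{-1}(\rho+1)^{-2}$, as long as it exceeds $1.1|\mathcal B|^{-1/2}$. Since $\log|\mathcal B|\le C(\rho+1)$, we get $\|p_t\|_2\le1.1|\mathcal B|^{-1/2}$ for $t\ge C\lambda$. For these $t$, Cauchy--Schwarz gives $p_t(E)\le0.8$ whenever $|E|\le|\mathcal B|/2$.

The variable $U$ has the law of a Poisson process at an independent exponential time with mean $\E U\simeq\lambda$. Hence $\Pr(\Lambda_\lambda(s,0)\notin E)\ge c$ for every such $E$. Let $x\in I$, and apply \eqref{eq:three} to the $\lambda$-loop cut at $x$. Given the two outer factors, the lamp $(s,x)$ has length at most $\rho$ only if $\Lambda^x(s,x)$ lies in a prescribed set of size at most $|\mathcal B|/2$. Therefore $\E|\Lambda_\lambda(s,x)|_{\Gamma_s}\ge c(\rho+1)$, and we conclude by \Lref{lem:metric}(3).
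\end{proof}

\subsection{Comparison with the speed}

\begin{prop}\label{prop:local}
If $I\subseteq[-10\lambda,10\lambda]$ is an interval and $1\le\lambda'\le\lambda$, then
$$\varphi(\lambda')\le C\left(\kappa(I,\lambda)+\frac{\lambda'}{|I|}\right).$$
\end{prop}
\begin{proof}
Write $\kappa=\kappa(I,\lambda)$. By \Lref{lem:compare}(3), \Lref{lem:mono} and \Lref{lem:compare}(2),
\begin{equation}\label{eq:rec}
\varphi(v)\le C\left(\kappa+\varphi(m)+v/m\right)\quad\textrm{if }v\le\lambda\textrm{ and }1\le m\le\min\set{v,|I|}.
\end{equation}
Let $a=C_1\kappa$, with $C_1$ a large constant; we may assume $a\ge4$ because $\kappa\ge c$. Set $m_0=\floor{\min\set{\lambda',|I|}}$ and $m_{i+1}=\ceil{m_i/a}$. Five applications of \eqref{eq:rec} give
$$\varphi(\lambda')\le C\left(a+\lambda'/|I|+\varphi(m_4)\right),$$
and it remains to show that $\varphi(m_4)\le Ca$. We have $m_4\le m_0/a^4+2$, so this is clear if $m_0<3a^4$. Otherwise $m_4+1\le m_0/a^3$. Then \Lref{lem:lamp} gives $\kappa\ge c\min\set{l_s,a}$ for each layer with $k_s\le m_4$. If $C_1>1/c$, this forces $l_s\le a$. Thus $\varphi(m_4)\le Cl(m_4)\le Ca$ by \Lref{lem:compare}(4).
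\end{proof}

\begin{cor}\label{cor:local}~
\begin{enumerate}
\item $\varphi(\lambda')\le C\varphi(\lambda)$ for $\lambda'\le\lambda$.
\item $\varphi(\lambda)\ge c\min\set{l(m),(\lambda/m)^{1/3}}$ for $1\le m\le\lambda/2$.
\item For all intervals $J$ with $|J|\le\lambda$, all $x$ and all $u>0$,
$$\Pr_x\Big(\max_{t\le T_\lambda}|g_t|_J>u|J|\varphi(\lambda)\Big)\le Ce^{-cu}.$$
The same holds with $4\lambda^2$ in place of $T_\lambda$.
\end{enumerate}
\end{cor}
\begin{proof}
Take $I=[0,\ceil\lambda)$. Since $|\Lambda_\lambda|_I\le\max_{t\le T_\lambda}|W_t|+|I|$, we have $\kappa(I,\lambda)\le C\varphi(\lambda)$. So (1) and (2) follow from \Pref{prop:local} and \Lref{lem:lamp}.

By (1) and \Lref{lem:compare}(1,2), there is $a=C|J|\varphi(\lambda)$ with $\Pr_x(|g_{T_\lambda}|_J>a)\le\frac14$ for all $x$. Stopping when $|g_t|_J$ first exceeds $2a$, and using that $T_\lambda$ is memoryless, we get $\Pr_x(\max_{t\le T_\lambda}|g_t|_J>2a)\le\frac13$. One step changes $|g_t|_J$ by at most $D+|J|$. By iteration, the maximum exceeds $i(2a+D+|J|)$ with probability at most $3^{-i}$. The last assertion holds because $T_\lambda$ is independent of the walk and $\Pr(T_\lambda\ge4\lambda^2)\ge c$.
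\end{proof}

By \eqref{eq:phi} and \Cref{cor:local}(1), the function $\lambda\mapsto\sup_{v\ge1}\varphi(v)\min\set{1,\lambda/v}$ is equivalent to $\varphi$. From now on we replace $\varphi$ by a constant multiple of it, which affects only the constants above. We may thus assume that
\begin{equation}\label{eq:reg}
\varphi(1)=1,\quad\varphi(\lambda)\textrm{ is non-decreasing},\quad\varphi(\lambda)/\lambda\textrm{ is non-increasing}.
\end{equation}
We set $\varphi(0)=0$ and
$$V_t=\sum_{x\in\Z}\varphi(L(x,t)).$$
Up to constants, $V_n$ is the sum in \Tref{thm:formula}.

\section{Bounds on the distance along a grid}\label{sec:grid}

\begin{defn}
A number $M\ge1$ is \textbf{suitable} for an integer $\lambda$ if $M^{200}\le\lambda$ and
$$\varphi(\lambda)\ge M^{30}\qquad\textrm{or}\qquad\varphi(\lambda M^{200})\le2\varphi(\lambda M^{-200}).$$
\end{defn}

In this section and the next, $M$ is suitable for $\lambda$ and exceeds a large constant. No constant depends on $\lambda$ or $M$. We put
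$$n=4\lambda^2,\qquad r=\floor{\lambda M^{-20}},\qquad u_0=\lambda M^{-7},\qquad w=M^2r\varphi(\lambda),$$
and let $\mathcal E$ be the event that $\max_{t\le n}|S_t|\le M\lambda$ and $L(n)\le M\lambda$.

\begin{lem}\label{lem:returns}
Let $J$ be $[2r,4r)$ or $[-4r,-2r)$, and let $\sigma_i$ be the time of the $i$-th return of $S$ to $0$. For integers $u\in[u_0/4,M\lambda]$,
$$\Pr\Big(\max_{i\le u}|g_{\sigma_i}|_J>cr\varphi(u)\Big)\ge c.$$
\end{lem}
\begin{proof}
Let $v=\eps u$, where $\eps$ is a small constant and $M$ is large in terms of $\eps$. Then $4r\le v$. We claim that $\kappa(J,v)\ge c\varphi(v)$, with $c$ independent of $\eps$. If $\varphi(\lambda)\ge M^{30}$, then $\varphi(v)\ge\eps M^{23}/4$ whereas $v/|J|\le M^{21}$, so this follows from \Pref{prop:local}. Otherwise $\varphi(v)\le2\varphi(r)\le C\kappa(J,v)$, by the same proposition and the bound $\kappa(J,v)\ge c$.

By \Cref{cor:local}(3), $\E|\Lambda_v|_J^2\le C(r\varphi(v))^2$. The Paley--Zygmund inequality gives $\Pr(|\Lambda_v|_J>cr\varphi(v))\ge c_0$, with $c_0$ independent of $\eps$. The $v$-loop has more than $u$ excursions with probability at most $C\eps$. Choose $\eps$ so that this is at most $c_0/2$, and note that $\varphi(v)\ge\eps\varphi(u)$.
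\end{proof}

Let $J_y=y+[2r,4r)$. For $z\in\Z/6r\Z$ define the following sums, in which $y$ runs over the \textbf{grid} $z+6r\Z$:
\begin{align*}
X_t(z)&=\sum_y|g_t|_{J_y},\\
V_t^-(z)&=6r\sum_{y:\,L(y,t)\ge u_0}\varphi(L(y,t)),\qquad
V_t^+(z)=6r\sum_{y\in R_t}\varphi(L(y,t)\vee u_0).
\end{align*}

\begin{prop}\label{prop:grid}
There are $c,C$ such that for each $z$, outside an event of probability at most $CM^{-10}$, the event $\mathcal E$ implies
\begin{equation}\label{eq:grid}
cV_t^-(z)-CMw\le X_t(z)\le CV^+_t(z)+CMw\quad\textrm{for all }t\le n.
\end{equation}
\end{prop}

As in \cite{AB}, we consider the walk induced on the grid. We then reveal the intervals in spatial order, using the Markov property behind Knight's description of local times \cite{Kn}.

\begin{proof}
We freely discard events of probability $O(M^{-10})$. On $\mathcal E$, only the $O(M^{21})$ grid points with $|y|\le2M\lambda$ contribute. By \Cref{cor:local}(3), we may assume that $|g_t|_{J_y}\le w$ for all these $y$ and all $t\le n$. So it suffices to prove \eqref{eq:grid} with each term of $X_t(z)$ truncated at $w$.

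By \Zfact{c}, with probability $1-O(1/r)$ the walk hits the grid before leaving $[-8r,8r]$. This initial part affects $O(1)$ of the truncated terms, which is absorbed by the error $CMw$. We therefore condition on it, and restart the walk from its endpoint $x_0$ with the trivial configuration.

\smallskip
\emph{Step 1: reduction to nearest neighbour moves.}
Cut the trajectory into \textbf{pieces} at its visits to the grid. Up to translation, the pieces are i.i.d. Call a piece launched from $y$ a \textbf{right} piece if it stays in $y+[-r,7r]$, and a \textbf{left} piece if it stays in $y+[-7r,r]$. If both conditions hold, decide by a fair coin. The two kinds are equally likely. A right piece ends at $y$ or $y+6r$ and, among the intervals of our grid, affects only $J_y$. A left piece ends at $y$ or $y-6r$ and affects only $J_{y-6r}$.

A piece of neither kind must first leave $y+[-r,r]$. It must then come within distance $D$ of one of $y,y\pm6r$, and move to distance more than $r$ from that point without hitting it. By \Zfact{c}, this has probability at most $C/r^2$. Let $N=M^{20}\lambda^2$. By \Zfact{b,d}, the expected number of pieces launched by time $N$ is at most $CN/r$.

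Define the \textbf{modified walk} by conditioning every piece to be right or left. From any starting point on the grid, it can be coupled with the original walk so that all pieces launched by time $N$ coincide, except with probability
\begin{equation}\label{eq:couple}
CN/r^3\le CM^{80}/\lambda\le CM^{-120}.
\end{equation}

\smallskip
\emph{Step 2: independent edges.}
Generate the modified walk by attaching to each grid point a sequence of fair signs, a stack of right pieces and a stack of left pieces, all independent. At each visit, the next sign selects the stack from which the next piece is taken. The walk induced on the grid is a lazy simple random walk, so it is recurrent.

Let $\omega_y$ consist of the right stack at $y$ and the left stack at $y+6r$. The order in which the pieces of $\omega_y$ are used depends only on $\omega_y$. Indeed, the first is launched from the endpoint of the edge $[y,y+6r]$ nearer to $x_0$, and each later one from the endpoint where its predecessor ended. Multiply the configurations of these pieces in order, stopping just before the $(u+1)$-st one launched from $y$. Let $\zeta_y(u)$ be the image of this product under $\pi_{J_y}$. Then
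$$\zeta_y(u)=\zeta_y(0)Z^y_u,$$
where $Z^y$ has i.i.d.\ steps and is independent of $\zeta_y(0)$. If $x_0\le y$, then $\zeta_y(0)=e$.

A step of $Z^y$ comes either from one right piece returning to $y$, or from a crossing to $y+6r$, some left pieces returning to $y+6r$, and a crossing back. Reversal preserves this family and its probabilities, so the steps are symmetric. By \Zfact{c}, $\Pr(Z_1^y\ne e)\le C/r$.

\smallskip
\emph{Step 3: one edge.}
Let $\mu_y(u)=\E\left[|\zeta_y(u)|_{J_y}\wedge w\right]$. We claim that
\begin{equation}\label{eq:edge}
\begin{aligned}
\mu_y(u)&\le Cr\varphi(u\vee u_0)&&\textrm{for }0\le u\le M\lambda,\\
\mu_y(u)&\ge cr\varphi(u)&&\textrm{for }u_0/4\le u\le M\lambda.
\end{aligned}
\end{equation}
For the upper bound we may start the walk at $y$ or $y+6r$. Put $u'=\ceil{4(u\vee u_0)}$. By Chernoff's bound, \Zfact{a} and \eqref{eq:couple}, the following all hold with probability $1-O(M^{-9})$: more than $u$ of the first $u'$ signs at $y$ point right, the original walk visits $y$ at least $u'$ times by time $N$, and the coupling succeeds. Then $\zeta_y(u)$ is a value taken by $\pi_{J_y}g_t$ no later than the $u'$-th visit to $y$. By \Lref{lem:trials} and \Cref{cor:local}(3),
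$$\mu_y(u)\le Cr\varphi(u')+CM^{-9}w.$$
This suffices, since $M^{-9}w=rM^{-7}\varphi(\lambda)\le r\varphi(u_0)$.

For the lower bound, realize $Z^y$ by starting the modified walk at $y$. At its $i$-th return to $y$, the configuration in $J_y$ is $Z^y_{i'}$ for some $i'\le i$. The same coupling and \Lref{lem:returns} give
$$\Pr\Big(\max_{i\le u}|Z^y_i|_{J_y}>cr\varphi(u)\Big)\ge c-O(M^{-9}).$$
By \Lref{lem:max} with $h=\zeta_y(0)$, it follows that $\Pr(|\zeta_y(u)|_{J_y}>cr\varphi(u))\ge c$. As $r\varphi(u)\le w$, this proves \eqref{eq:edge}.

\smallskip
\emph{Step 4: summing over the edges.}
An \textbf{arrival} at a grid point $x$ is the end at $x$ of a piece launched elsewhere; we also count the start as an arrival at $x_0$. Fix $x$ and $i$, and stop the modified walk at its $i$-th arrival at $x$. For grid points $y>x$, let $U_y$ be the number of right pieces launched from $y$ so far. The configuration in $J_y$ is then $\zeta_y(U_y)$.

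Let $\mathcal F_y$ be generated by the $\omega_{y'}$ with $y'<y$ and by the signs at the points $y'\le y$. Every departure from $y$ to the right is followed by a return to $y$, with no arrival at $x$ in between. Hence $U_y$ is $\mathcal F_y$-measurable, while $\omega_y$ is independent of $\mathcal F_y$. So $\eta_y=|\zeta_y(U_y)|_{J_y}\wedge w$ is $\mathcal F_{y+6r}$-measurable, and $\E[\eta_y\mid\mathcal F_y]=\mu_y(U_y)$. Since $0\le\eta_y\le w$,
$$\E[e^{\eta_y/w}\mid\mathcal F_y]\le e^{2\mu_y(U_y)/w},\qquad\E[e^{-\eta_y/w}\mid\mathcal F_y]\le e^{-\mu_y(U_y)/(2w)}.$$
Apply Markov's inequality to the resulting supermartingales. With probability at least $1-2e^{-M}$,
\begin{equation}\label{eq:mart}
\frac12\sum_y\mu_y(U_y)-Mw\le\sum_y\eta_y\le2\sum_y\mu_y(U_y)+Mw,
\end{equation}
where the sums are over $x<y\le2M\lambda$. Exchanging left and right in Steps 2--4, and using the second interval in \Lref{lem:returns}, gives the same estimates for $-2M\lambda\le y<x$. There one counts left pieces launched from $y$, and looks at $J_{y-6r}$.

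By a union bound, we may assume these estimates for all grid points $|x|\le2M\lambda$ and all $i\le M^{50}$. We may assume that the coupling succeeds. By \Zfact{e}, the original walk makes at most $CM^{40}$ arrivals by time $n$ in expectation, so we may assume that it makes at most $M^{50}$. Finally, by Chernoff's bound, we may assume that for all grid points $|y|\le2M\lambda$ and all $j\ge u_0$, each direction occurs at least $j/4$ times among the first $j$ signs at $y$.

Suppose that $\mathcal E$ holds, let $t\le n$, and let $x$ be the site of the last arrival up to time $t$. Since that arrival, only the two intervals next to $x$ and the local time at $x$ can have changed in our sums. The corresponding terms are $O(w)$. For the other grid points we have $U_y\le L(y,t)\le M\lambda$, and $U_y\ge L(y,t)/4$ whenever $L(y,t)\ge u_0$. If $y\notin R_t$, then $U_y=0$ and $y$ lies beyond $x_0$, so $\mu_y(U_y)=0$. Now \eqref{eq:edge}, \eqref{eq:mart} and \eqref{eq:reg} give \eqref{eq:grid}.
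\end{proof}

\section{Bounds on the total distance}\label{sec:total}

We first check that the sites with small local time are negligible.

\begin{lem}\label{lem:thin}
With probability at least $1-C/M$, the event $\mathcal E$ holds, and for every $t\le n$ at most $2\lambda/M^2$ points $x\in R_t$ have $L(x,t)<u_0$.
\end{lem}
\begin{proof}
By \Zfact{d}, $\Pr(\mathcal E^c)\le Ce^{-cM}$. Let $\delta=\ceil{\lambda^2M^{-6}}$. When $x$ first enters $R_t$, the walk is within distance $D$ of $x$. Call $x$ slow if it is visited fewer than $u_0$ times in the next $\delta$ steps. By \Zfact{a}, this has probability at most $CM^{-4}$. So with probability at least $1-C/M$, at most $\lambda/M^2$ points of $[-M\lambda,M\lambda]$ are slow.

Any other $x\in R_t$ with $L(x,t)<u_0$ entered $R_t$ during the last $\delta$ steps. Cover $[0,n]$ by $O(M^6)$ time intervals of length $\delta$. With probability at least $1-CM^6e^{-cM}$, the walk moves by at most $M\sqrt\delta/10$ during each of them. Then there are at most $\lambda/M^2$ such $x$.
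\end{proof}

\begin{prop}\label{prop:total}
With probability at least $1-C/M$, we have $cV_t\le|W_t|\le CV_t$ for all $t\in[\lambda^2,4\lambda^2]$.
\end{prop}
\begin{proof}
Call $z\in\Z/6r\Z$ \textbf{regular} if \eqref{eq:grid} holds. By \Pref{prop:grid}, \eqref{eq:glue} and Markov's inequality, the following hold with probability at least $1-C/M$: the conclusion of \Lref{lem:thin} is valid, the fraction of irregular $z$ is at most $M^{-5}$, and $rQ_r(n)\le\lambda M^{21}$. Assume this, and fix $t\in[\lambda^2,n]$.

Since $L(t)\le M\lambda$, we have $|R_t|\ge\lambda/M$ and, by \eqref{eq:reg},
\begin{equation}\label{eq:Vlow}
V_t\ge t\,\frac{\varphi(M\lambda)}{M\lambda}\ge\frac{\lambda\varphi(\lambda)}{M}\ge M^{17}w.
\end{equation}
By \Lref{lem:thin}, at least half of the points of $R_t$ have local time at least $u_0$. Hence $V_t\ge\frac12|R_t|\varphi(u_0)$. For the same reason, the average of $V_t^-(z)$ over $z$ is at least $V_t/2$, and the average of $V_t^+(z)$ is at most $2V_t$.

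For the lower bound, every $z$ satisfies $V_t^-(z)\le3M\lambda\varphi(M\lambda)\le3M^3V_t$. The irregular $z$ thus contribute at most $3M^{-2}V_t$ to the average, and some regular $z$ has $V_t^-(z)\ge V_t/4$. By \Lref{lem:metric}(2) and \eqref{eq:grid},
$$2|W_t|+4r\ge X_t(z)\ge cV_t-CMw.$$
Since $r\le w$, \eqref{eq:Vlow} gives $|W_t|\ge cV_t$.

For the upper bound there are two cases.
\begin{itemize}
\item Suppose $\varphi(\lambda)\ge M^{30}$. At least half of all $z$ satisfy $\sum_{i=0}^5V_t^+(z+ir)\le24V_t$. Choose one for which all six $z+ir$ are regular. By \eqref{eq:glue}, \eqref{eq:grid} and \eqref{eq:Vlow},
$$|W_t|\le C\sum_{i=0}^5X_t(z+ir)+C\lambda M^{21}\le CV_t.$$
\item Otherwise, $\varphi(\lambda M^{200})\le2\varphi(u_0)<2M^{30}$. With $m=\ceil{3M\lambda}$, \Cref{cor:local}(2) gives $\varphi(\lambda M^{200})\ge c\min\set{l(m),M^{60}}$. As $M$ is large, this forces $l(m)\le C\varphi(u_0)$. Now $g_t\in K_I$, where $I$ is the $D$-neighbourhood of $R_t$, and $|I|\le m$. By \eqref{eq:word} and \Lref{lem:diam}, $|W_t|\le C|R_t|\varphi(u_0)\le CV_t$.\qedhere
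\end{itemize}
\end{proof}

After enlarging $C$, the proposition holds for all suitable $M\ge1$, since it is vacuous for bounded $M$.

\section{Proof of the main theorems}\label{sec:main}

\begin{proof}[Proof of \Tref{thm:formula}]
For $j\ge0$ let $p_j=\floor{\log_2\varphi(2^j)}$. By \eqref{eq:reg}, this sequence is non-decreasing and $0\le p_j\le j$. Let $d_j$ be the largest $d\in[0,j]$ with $p_{j-d}=p_{j+d}$, and put
$$M_j=2^{\max\set{p_j,d_j}/200}.$$
Then $M_j$ is suitable for $\lambda=2^j$. Indeed, $M_j^{200}\le2^j$; if $p_j\ge d_j$ then $\varphi(2^j)\ge M_j^{200}$; and otherwise $M_j^{200}=2^{d_j}$ and $\varphi(2^{j+d_j})\le2\varphi(2^{j-d_j})$.

Each level set of $(p_j)$ is an interval, possibly infinite, and $d_j$ is the distance from $j$ to its nearer endpoint. So each pair $(p,d)$ equals $(p_j,d_j)$ for at most two values of $j$, and
$$\sum_j\frac1{M_j}\le2\sum_{p,d\ge0}2^{-\max\set{p,d}/200}<\infty.$$
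By \Pref{prop:total} and the Borel--Cantelli lemma, almost surely $cV_t\le|W_t|\le CV_t$ for all $t\in[4^j,4^{j+1}]$ and all large $j$. Since $\varphi(u)\simeq f(u^2)/u$, the theorem follows.
\end{proof}

\begin{proof}[Proof of \Tref{thm:main}]
Let $a\ge1$. By \eqref{eq:reg}, $\varphi(u)\le(1+u/a)\varphi(a)$ for all $u$, and $\varphi(u)\ge u\varphi(a)/a$ for $u\le a$. Summing over sites,
\begin{equation}\label{eq:sandwich}
V_n\le\Big(|R_n|+\frac{n+1}a\Big)\varphi(a),\qquad V_n\ge n\frac{\varphi(a)}a\quad\textrm{if }a\ge L(n).
\end{equation}
Put $a_n^\pm=\sqrt n(\log\log n)^{\pm1/2}$ and $v_n^\pm=n\varphi(a_n^\mp)/a_n^\mp$. Then
$$v_n^+\simeq\log\log n\,f\Big(\frac n{\log\log n}\Big),\qquad v_n^-\simeq\frac{f(n\log\log n)}{\log\log n}.$$
Since $a_n^+a_n^-=n$, \eqref{eq:sandwich} shows that
$$|R_n|\le Ca_n^\pm\ \Longrightarrow\ V_n\le C'v_n^\pm,\qquad L(n)\le Ca_n^\pm\ \Longrightarrow\ V_n\ge cv_n^\mp.$$
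By \Lref{lem:LIL}, almost surely $cv_n^-\le V_n\le Cv_n^+$ for all large $n$, while each of $V_n\ge cv_n^+$ and $V_n\le Cv_n^-$ holds infinitely often. By \Tref{thm:formula} the same is true of $|W_n|$, so the $\limsup$ and the $\liminf$ are positive and finite.

Finally, in any word metric, removing the first $m$ steps changes $|W_n|$ by at most $|W_m|$, and both normalizations tend to infinity. The two limits are therefore constant by Kolmogorov's zero--one law.
\end{proof}

\begin{rem}
Since $V_n$ increases to infinity, the same proofs give both theorems with $\max_{t\le n}|W_t|$ or $\inf_{t\ge n}|W_t|$ in place of $|W_n|$.
\end{rem}

\appendix

\section{Facts on random walks on $\Z$}\label{app}

The projection $S_t$ is a symmetric random walk whose steps are bounded by $D$ and generate $\Z$.

\begin{lem}\label{lem:Z}
Let $t,u,m\ge1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Pr_x(L(y,t)<u)\le C(|x-y|+u)/\sqrt t$.
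\item $\E L(0,t)-1\simeq\sqrt t$ for $t\ge2$.
\item Started at $x$ with $|x|\le D$, the walk leaves $[-m,m]$ before visiting $0$ at a positive time with probability at most $C/m$. Started at $0$, it visits $y\ne0$ before returning to $0$ with probability at least $c/|y|$.
\item $\Pr(\max_{i\le t}|S_i|>u\sqrt t)+\Pr(L(t)>u\sqrt t)\le Ce^{-cu}$.
\item If $\sigma_0<\sigma_1<\cdots$ are stopping times with $|S_{\sigma_i}-S_{\sigma_{i-1}}|\ge m$, then $\E\left|\set{i\ge1:\sigma_i\le t}\right|\le D^2t/m^2$.
\end{enumerate}
\end{lem}
\begin{proof}
The time $\theta$ needed to return to the starting point, or to reach a given neighbour of it, satisfies $\Pr(\theta>t)\le C/\sqrt t$ \cite[Section 32]{Sp}. Thus $\E[\theta\wedge t]\le C\sqrt t$. The time needed for $u$ visits to $y$ is at most a sum of $|x-y|+\ceil u$ such times, and Markov's inequality gives (a). Part (b) follows from the local central limit theorem.

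For (c), the potential kernel satisfies $a(x)\simeq|x|$ and is harmonic off $0$, and the probability of visiting $y$ before returning to $0$ is $1/(2a(y))$ \cite[Chapter VII]{Sp}. This gives the second bound, and optional stopping gives the first.

In (d), the first term is bounded by the maximal Azuma--Hoeffding inequality. The variables $L(t)/\sqrt t$ are tight, by the invariance principle for local times \cite{Bo}. The strong Markov property gives $\Pr(L(t)\ge ij)\le\Pr(L(t)\ge j)^i$ for positive integers $i,j$, which bounds the second term. Part (e) follows from the orthogonality of the increments of the martingale $S_{\sigma_i\wedge t}$.
\end{proof}

\begin{lem}\label{lem:LIL}
There is $C$ such that almost surely, $|R_n|$ and $L(n)$ are at most $C\sqrt{n\log\log n}$ for all large $n$, and each of them is at most $C\sqrt{n/\log\log n}$ infinitely often.
\end{lem}
\begin{proof}
For $|R_n|$, these follow from the classical Law of Iterated Logarithm and from Chung's law \cite{Ch}. For $L(n)$ they go back to Kesten \cite{Ke}; see also \cite{JP} for the upper bound for general lattice walks. We include a proof of the last assertion about $L(n)$ for general steps.

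Let $n_i=2^{i^2}$, and divide $(n_{i-1},n_i]$ into $q=\floor{\eps\log i}$ blocks of lengths $m$ or $m+1$, so that $m\simeq n_i/\log\log n_i$. By the central limit theorem and \Zfact{d}, each block independently has the following properties with probability at least $c$: the walk advances by at least $\sqrt m$, stays within $C\sqrt m$ of its position at the start of the block, and visits no site more than $C\sqrt m$ times. If all $q$ blocks have these properties, each site is visited during at most $2C+1$ of them, so $L(n_i)\le L(n_{i-1})+C'\sqrt m$. For small $\eps$ this event has probability at least $c^q\ge1/i$. These events are independent, so infinitely many occur. By the upper bound, $L(n_{i-1})=o(\sqrt m)$.
\end{proof}

\end{document}
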